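\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\sts}{\large}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\ob}{\overline{\mathbf{k}}}
\newcommand{\os}{\overline{\mathbf{s}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GT}{\mathcal{H}}
\newcommand{\mul}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Long and doubled bottom rows of Monotone Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(k_1,\ldots,k_N)$ be the polynomial that counts Monotone Triangles with a given increasing bottom row. Fischer and Riegler proved that $\alpha(n,n,\ldots,1,1)$ is the number $A_n$ of Alternating Sign Matrices. We show that this is an extremal case of a theorem on arbitrary sequences. If all entries lie in $\{1,\ldots,n\}$ and no entry exceeds a later one by $d$ or more, then $\alpha$ vanishes for $N>n+d$ and is an integer multiple of $A_n$ for $N=n+d$. Several conjectures of Riegler follow. We also determine the increasing sequences that satisfy a doubling identity inside every longer bottom row: they are the arithmetic progressions with difference $1$ or $2$. In both cases we give a bijective proof, in the sense of signed sets. This yields the involution that Fischer and Riegler asked for, and a bijective proof of their conjecture on Vertically Symmetric Alternating Sign Matrices.
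\end{abstract}

\maketitle

\section{\sts Introduction}

A triangular array of integers $(a_{i,j})_{1\le j\le i\le N}$ is a \emph{Monotone Triangle} if its rows are strictly increasing and $a_{i+1,j}\le a_{i,j}\le a_{i+1,j+1}$ for $i<N$. By a theorem of Fischer \cite{Fis06}, those with bottom row $k_1<\cdots<k_N$ are counted by a polynomial $\alpha(N;k_1,\ldots,k_N)$ of degree $N-1$ in each variable. We drop the first argument and write $\alpha(\bk)$. Commas between sequences denote concatenation, and $\bk+1$ arises from $\bk$ by adding $1$ to each entry. For $\bs_n=(1,2,\ldots,n)$, the value $\alpha(\bs_n)$ is the number $A_n$ of $n\times n$ \emph{Alternating Sign Matrices} (ASMs).

Fischer and Riegler \cite{FR13} interpreted the values of $\alpha$ at weakly decreasing sequences as signed counts of \emph{Decreasing Monotone Triangles} (DMTs). Jochemko and Sanyal \cite{JS} gave a geometric proof, and Riegler \cite{Rie} extended the result to all integer sequences. A triangular array is a \emph{Generalized Monotone Triangle} (GMT) if every row $\bl$ and the row $\bk$ below it satisfy the following conditions:
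\begin{enumerate}
\item Each $l_j$ lies weakly between $k_j$ and $k_{j+1}$.
\item If $k_j\le k_{j+1}\le k_{j+2}$, then $l_j<l_{j+1}$.
\item If $l_j=k_j>k_{j+1}$, then $l_{j-1}$ exists and equals $l_j$. If $k_j>k_{j+1}=l_j$, then $l_{j+1}$ exists and equals $l_j$.
\end{enumerate}
Each occurrence of $k_j>l_j>k_{j+1}$ or of $l_j=k_{j+1}=l_{j+1}$ contributes a factor $-1$ to the sign. Riegler's theorem says that $\alpha(\bk)$ is the signed number of GMTs with bottom row $\bk$. For strictly increasing $\bk$ these are the Monotone Triangles, and for weakly decreasing $\bk$ they are the DMTs.

For $\bk=(k_1,\ldots,k_n)$ put $\ob=(k_n,k_n,\ldots,k_1,k_1)$. Let $A_{n,i}$ count the ASMs whose first row has its $1$ in column $i$. The central identities of \cite{FR13} are
\begin{equation}\label{FR}
\alpha(\os_n)=A_n,\qquad \alpha(n+i,\os_n)=(-1)^nA_{n+1,i}\quad(1\le i\le 2n+1).
\end{equation}
That paper ends with two problems. One is to prove the first identity bijectively. The other is the conjecture
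\begin{equation}\label{vs}
\alpha(2m+1,2m,\ldots,1)=(-1)^m\alpha(2,4,\ldots,2m),
\end{equation}
where $\alpha(2,4,\ldots,2m)$ counts Vertically Symmetric ASMs of size $2m+1$.

For $n\ge1$ and $0\le d\le n$, we say that $\bk$ has \emph{type} $(n,d)$ if its entries lie in $\{1,\ldots,n\}$ and $k_a-k_b<d$ whenever $a<b$. Thus $d=0$ means strictly increasing, $d=1$ means weakly increasing, and $d=n$ puts no condition on the order. Let $\Delta_xf(x)=f(x+1)-f(x)$ and $\delta_xf(x)=f(x)-f(x-1)$. For two possibly empty sequences $\bu,\bv$ we write
\[
\D=\prod_i(-\Delta_{u_i})\prod_j\delta_{v_j}.
\]
Our main result is proved in Section \ref{secMain}.

\begin{theorem}\label{main}
Let $\bk$ have type $(n,d)$ and length $N$.
\begin{enumerate}
\item If $N>n+d$, then $\alpha(\bu,\bk,\bv)=0$ for all integer sequences $\bu,\bv$.
\item If $N=n+d$, then there is an integer $c(\bk)$, given by \eqref{ck}, such that
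\[
\alpha(\bk)=c(\bk)A_n\qquad\text{and}\qquad
\alpha(\bu,\bk,\bv)=c(\bk)\,\D^{n-d}\alpha(\bu,\os_n,\bv)\quad\text{for all }\bu,\bv.
\]
\item We have $c(\bs_n)=1$. For $1\le i\le j\le n$ and $d=j-i+1$, we also have $c(\bk)=1$ for
\begin{align}
\bk&=(1,2,\ldots,j,\;i,i+1,\ldots,n),\label{famA}\\
\bk&=(1,\ldots,i-1,\;j,j,j-1,j-1,\ldots,i,i,\;j+1,\ldots,n).\label{famB}
\end{align}
In particular, the bound in {\rm(1)} is sharp for every type.
\end{enumerate}
\end{theorem}

Riegler \cite[Section 4]{Rie} conjectured that $\alpha(\bk)=A_n$ for \eqref{famB}, and for \eqref{famA} when $i=1$ or $j=i+1$. The first identity in \eqref{FR} is the case $(i,j)=(1,n)$ of \eqref{famB}. The second one extends as follows.

\begin{corollary}\label{refined}
Let $\bk$ have type $(n,d)$ and length $n+d$. For every integer $j$,
\[
\alpha(j,\bk)=c(\bk)(-\Delta_j)^{n-d}P_n(j),\qquad
P_n(j)=(-1)^nA_n\binom{j-1}{n}\binom{3n+1-j}{n}\Big/\binom{2n}{n}.
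\]
\end{corollary}

Indeed, $P_n(n+i)=(-1)^nA_{n+1,i}$ by the Refined ASM Theorem \cite{Zei}. In Section \ref{secBelow} we prove two further conjectures from \cite[Section 4]{Rie}, which concern sequences of length $n+d-1$.

\begin{theorem}\label{below}
For $n\ge1$ we have $\alpha(\bs_{n+1},\bs_n)=(-1)^nA_n$, and for $1\le i<n$ we have
\[
\alpha(1,\ldots,i-1,\;i+1,\;i,i+1,\ldots,n)=\Big(i-\frac{n+1}{2}\Big)A_n .
\]
\end{theorem}

It is observed in \cite{FR13} that $\alpha(\ob)=\alpha(\bk)$ fails for general increasing $\bk$. In Section \ref{secDouble} we find the exact range of this identity in the strong form suggested by Theorem \ref{main}.

\begin{theorem}\label{double}
Let $k_1<\cdots<k_n$. The identity
\begin{equation}\label{doubleEq}
\alpha(\bu,\bk,\bv)=\D^n\alpha(\bu,\ob,\bv)
\end{equation}
holds for all $\bu,\bv$ if and only if $\bk$ is an arithmetic progression with difference $1$ or $2$.
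\end{theorem}

A \emph{sijection} between signed sets $S$ and $S'$ is a sign-reversing involution on the disjoint union of $S$ and $-S'$. This is the notion of bijective proof used by Fischer and Konvalinka \cite{FK}. In Section \ref{secBij} we settle both problems of \cite{FR13} in this sense.

\begin{theorem}\label{bij}
There is an explicit sijection between the GMTs with bottom row \eqref{famB} and the Monotone Triangles with bottom row $\bs_n$. In particular, this applies to the DMTs with bottom row $\os_n$. There is also an explicit sijection proving \eqref{vs}.
\end{theorem}

Hagendorf and Morin-Duchesne \cite{HM}, building on \cite{Hag}, expressed certain components of an eigenvector of the spin-one XXZ chain by weighted enumerations of ASMs and of Vertically Symmetric ASMs. Signed counts of DMTs appear to be the components of this vector at anisotropy $x=1$. We neither prove nor use this, but it would make \eqref{vs} a special case of their formulas. We therefore claim no priority for \eqref{vs} as a numerical identity. Their results do not concern non-monotone rows or bijections.

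\section{\sts Monotone Triangles and symmetric polynomials}\label{secSym}

Put $K(x,y)=1-x+xy$. The \emph{shuffle product} of symmetric rational functions $F$ and $G$ in $N_1$ and $N_2$ variables is
\begin{equation}\label{shuffle}
F*G=\sum_{I,J}F(X_I)\,G(X_J)\prod_{i\in I,\,j\in J}\frac{K(X_i,X_j)}{X_j-X_i},
\end{equation}
where $(I,J)$ runs over the decompositions of $\{1,\ldots,N_1+N_2\}$ into sets of sizes $N_1$ and $N_2$. It is associative. For functions of one variable, $f_1*\cdots*f_N$ is the sum of
\[
\prod_if_i(X_i)\prod_{i<j}\frac{K(X_i,X_j)}{X_j-X_i}
\]
over all orderings of the variables. Define
\[
R_\bk=X^{k_1-1}*\cdots*X^{k_N-1}.
\]
This is a symmetric Laurent polynomial with integer coefficients. The exponents of each variable lie between $\min k_i-1$ and $\max k_i-1$, because $K(X_i,X_j)/(X_j-X_i)$ stays bounded when one variable tends to $0$ or $\infty$. The operator formula of \cite{Fis06} is equivalent to
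\begin{equation}\label{op}
\alpha(\bk)=R_\bk(1,\ldots,1),\qquad \bk\in\mathbb Z^N;
\end{equation}
see \cite{AF} for the combinatorics of these polynomials.

We write $F(z,\cdot)$ for $F$ with one variable set to $z$, and $1^m$ for a list of $m$ ones. For a function $f$ of one variable, let $\mul fF=F\prod_if(X_i)$, the product being over all variables of $F$. A direct calculation gives
\begin{equation}\label{two}
R_{(1,1)}=1,\qquad \mul{1-X^{-1}}R_{(j,j)}=-R_{(j,j-1)}.
\end{equation}
Sorting the terms of \eqref{shuffle} by the factor that receives the value $z$, we obtain
\begin{equation}\label{spec}
(F*G)(z,\cdot)=F(z,\cdot)*\Big\langle\frac{K(z,X)}{X-z}\Big\rangle G+\Big\langle\frac{K(X,z)}{z-X}\Big\rangle F*G(z,\cdot).
\end{equation}
The two functions in brackets are $X/(X-1)$ and $1/(1-X)$ for $z=1$. They are $X^{-1}$ and $1-X^{-1}$ for $z=0$, and they tend to $1-X$ and $X$ as $z\to\infty$.

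The first lemma translates between identities for $\alpha$ and identities for the polynomials $R_\bk$.

\begin{lemma}\label{context}
\begin{enumerate}
\item If $\bk$ has length at least $m$, then $\D^m\alpha(\bu,\bk,\bv)$ is the value of $R_\bu*R_\bk(1^m,\cdot)*R_\bv$ at $(1,\ldots,1)$.
\item If $F\ne0$ is a symmetric Laurent polynomial, then $(R_\bu*F)(1,\ldots,1)\neq0$ for some $\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For symmetric Laurent polynomials $U,F,V$, equation \eqref{spec} gives
\begin{equation}\label{ctx}
\big(\mul{1-X}U*F*\mul{1-X^{-1}}V\big)(1,\cdot)=U*F(1,\cdot)*V,
\end{equation}
since only the middle factor can receive the value $1$. Applying $\D$ multiplies $R_\bu$ by $\mul{1-X}$ and $R_\bv$ by $\mul{1-X^{-1}}$. So (1) follows by using \eqref{ctx} $m$ times.

For (2), expand $F\prod_{i<j}(X_j-X_i)$ in powers of $Y_i=X_i-1$. Choose a monomial $Y^\nu$ of least total degree with a coefficient $\kappa\neq0$. By antisymmetry, the $\nu_i$ are distinct. Let $\mu_1,\ldots,\mu_r$ complete them to a set $\{0,\ldots,L-1\}$, and put $W=(X-1)^{\mu_1}*\cdots*(X-1)^{\mu_r}*F$. The value $W(1^L)$ is the coefficient of $\prod_iY_i^{i-1}$ in $W\prod_{i<j}(X_j-X_i)$. Only terms of least degree contribute to it, and $K(1,1)=1$. Hence $W(1^L)=\pm\kappa$. Finally, $W$ is a linear combination of products $R_\bu*F$.
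\end{proof}

The equation $K(x,y)=0$ means $y=Mx$, where
\[
Mx=1-\frac1x,\qquad M^2x=\frac1{1-x},\qquad M^3x=x.
\]
Let $\V^N_{n,d}$ be the space of symmetric polynomials $F\in\mathbb Q[X_1,\ldots,X_N]$ of degree less than $n$ in each variable such that, if $N\ge2$,
\begin{equation}\label{line}
F(t,Mt,Y_1,\ldots,Y_{N-2})=t^{1-d}\,G(t,Y)\prod_lK(Y_l,t)
\end{equation}
with a polynomial $G$. The divisibility by $K(Y_l,t)$ is the wheel condition familiar from shuffle algebras and from \cite{FJMM}. Letting $t\to\infty$ shows that
\begin{equation}\label{deg}
\deg_tG\le n+d-N.
\end{equation}
We put $\partial F=G(0,\cdot)$, the type being understood. If $d\geq1$ and $\partial F=0$, then $F\in\V^N_{n,d-1}$.

\begin{lemma}\label{wheel}
If $\bk$ has type $(n,d)$ and length $N$, then $R_\bk\in\V^N_{n,d}$. For $N\geq 2$,
\begin{equation}\label{der}
\partial R_\bk=\sum_{\substack{a<b\\k_a-k_b=d-1}}(-1)^{k_a+a}\,R_{(k_1,\ldots,k_{a-1})}*\mul{1-X^{-1}}R_{(k_{a+1},\ldots,k_{b-1})}*\mul{X^{-1}}R_{(k_{b+1},\ldots,k_N)}.
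\end{equation}
\end{lemma}

\begin{proof}
Write $R_\bk(t,Mt,Y)$ as a sum over orderings. Since $K(t,Mt)=0$, we may assume that $Mt$ is in position $a$ and $t$ is in position $b>a$. We use
\[
K(t,Y)=t(Y-Mt),\qquad K(Mt,Y)=K(Y,t)/t,\qquad K(Y,Mt)=(t-Y)/t.
\]
The factor linking $Mt$ and $t$ equals $1$. The two factors linking a variable $Y$ with $Mt$ and $t$ have the product $K(Y,t)$ times
\[
-\frac1{K(t,Y)},\qquad \frac{K(Y,t)}{K(t,Y)(t-Y)},\qquad\frac1{Y-t},
\]
according as $Y$ stands before, between or after them. No denominator is divisible by $K(Y_l,t)$, so the Laurent polynomial $R_\bk(t,Mt,Y)$ is divisible by $\prod_lK(Y_l,t)$. At $t=0$ the three displayed functions equal $-1$, $1-Y^{-1}$ and $Y^{-1}$. Positions $a$ and $b$ contribute $(t-1)^{k_a-1}t^{k_b-k_a}$, and $k_b-k_a\ge1-d$. Both claims follow.
\end{proof}

As an example, let $1=k_1<\cdots<k_n$ with $n\ge2$, and regard $\ob$ as a sequence of type $(k_n,k_n)$. Then \eqref{der} has four terms, with $a\in\{1,2\}$ and $b\in\{2n-1,2n\}$. Summing over $a$ multiplies the remaining entry $k_n$ by $(-1)^{k_n}X^{-1}$. Summing over $b$ leaves the remaining entry $1$ unchanged. By \eqref{two},
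\begin{equation}\label{derbar}
\partial R_{\ob}=(-1)^{k_n+n}R_{(k_n-1,\;k_{n-1},k_{n-1}-1,\;\ldots,\;k_2,k_2-1,\;1)}.
\end{equation}

\section{\sts Bottom rows of maximal length}\label{secMain}

The proof of Theorem \ref{main} has two steps. In Lemma \ref{unique} we show that $\V^N_{n,d}$ is zero for $N>n+d$ and one-dimensional for $N=n+d$. In Lemma \ref{constants} we compute the constants.

Put $Z_n=R_{\os_n}$, so that $Z_1=1$. By \eqref{deg} and \eqref{derbar}, for $n\geq2$,
\begin{equation}\label{Zrec}
Z_n(t,Mt,Y)=t^{1-n}Z_{n-1}(Y)\prod_lK(Y_l,t).
\end{equation}
Let $Z_{n,d}=Z_n(1^{n-d},\cdot)$. Since $K(1,t)=t$, equation \eqref{Zrec} shows that $Z_{n,d}\in\V^{n+d}_{n,d}$, and that $\partial Z_{n,d}=Z_{n-1,d-1}$ for $n\ge2$ and $d\ge1$. Setting $t=1$ in \eqref{Zrec} gives $Z_n(1,0,\cdot)=Z_{n-1}$, and hence
\begin{equation}\label{norm}
Z_{n,d}(1^d,0^n)=1.
\end{equation}

The three-term equation in the next proof is modelled on Stroganov's treatment of the six-vertex model at a cube root of unity \cite{Str}; see also \cite{Oka}.

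\begin{lemma}\label{unique}
Let $0\le d\le n$. If $N>n+d$, then $\V^N_{n,d}=0$. If $N=n+d$, then $\V^N_{n,d}$ is spanned by $Z_{n,d}$.
\end{lemma}

\begin{proof}
Let $F\in\V^N_{n,d}$. If $N>n+d$, then $G=0$ by \eqref{deg}. So $F$ is divisible by $\prod_{j>1}K(X_1,X_j)$, which has degree $N-1\ge n$ in $X_1$. Thus $F=0$.

Now let $N=n+d$, so that $G$ does not depend on $t$. With $\rho(t)=1-t+t^2$, put
\[
h(t)=F(t,X_2,\ldots,X_N)\,\frac{\rho(t)}{t^n(1-t)^d}\prod_{j\ge2}(X_j-t),\qquad \tau(t)=h(t)+h(Mt)+h(M^2t).
\]
The poles of $h$ lie at $0$, $1$ and $\infty$, and have orders at most $n$, $d$ and $n$. Since $M$ permutes these three points, $\tau$ has at most $3n$ zeros unless it vanishes identically.

We claim that $\tau(X_j)=0$ for $j\ge2$. By symmetry, take $j=2$. Write $x_i=M^iX_2$, $Y=(X_3,\ldots,X_N)$ and $\rho=\rho(x_0)$. Then
\begin{gather*}
x_0x_1x_2=-1,\quad 1-x_1=1/x_0,\quad 1-x_2=1/x_1,\quad x_0-x_1=\rho/x_0,\quad x_0-x_2=-\rho x_2,\\
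\rho(x_1)=\rho/x_0^2,\quad\rho(x_2)=\rho x_2^2,\quad K(Y_l,x_0)=(x_2-Y_l)/x_2,\quad K(Y_l,x_2)=(x_1-Y_l)/x_1 .
\end{gather*}
Apply \eqref{line} with $t=x_0$ and with $t=x_2$. With $\Pi=\rho^2G(Y)\prod_l(x_2-Y_l)(Y_l-x_1)$, this gives
\[
h(x_1)=\Pi\,x_0^{-2}x_1^{-n}x_2^{2-N},\qquad h(x_2)=-\Pi\,x_1^{2-n}x_2^{4-N}.
\]
These two values cancel and $h(x_0)=0$, which proves the claim.

As $\tau\circ M=\tau$, we have found $3(N-1)\ge3n-3$ zeros $M^iX_j$. The two roots of $\rho$ are fixed by $M$, so they are zeros of $\tau$ as well. At each of them $M'$ is a primitive cube root of unity, so the multiplicity is divisible by $3$. This makes at least $3n+3$ zeros, and therefore $\tau=0$.

By partial fractions,
\[
h(t)=\kappa+\sum_{j=1}^n\big(a_jt^j+b_j(Mt)^j\big)+\sum_{j=1}^dc_j(M^2t)^j.
\]
The constant $1$ and the functions $t^j+(Mt)^j+(M^2t)^j$ for $j\geq1$ are linearly independent. Thus $\tau=0$ means that $\kappa=0$ and $a_j+b_j+c_j=0$, where $c_j=0$ for $j>d$. So $h$ is a linear combination of the $N$ functions
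\[
t^j-(Mt)^j\quad(1\le j\le n),\qquad t^j-(M^2t)^j\quad(1\le j\le d).
\]
The antisymmetric function
\[
F\prod_{i<j}(X_j-X_i)\prod_i\frac{\rho(X_i)}{X_i^n(1-X_i)^d}
\]
therefore lies in the span of these $N$ functions with respect to each variable. It is a constant multiple of their determinant, so $\dim\V^N_{n,d}\le1$. By \eqref{norm}, $Z_{n,d}\ne0$.
\end{proof}

If $\bk$ has type $(n,d)$ and length $n+d$, then Lemmas \ref{wheel} and \ref{unique} together with \eqref{norm} give
\begin{equation}\label{ck}
R_\bk=c(\bk)\,Z_{n,d},\qquad c(\bk)=R_\bk(1^d,0^n)\in\mathbb Z.
\end{equation}

\begin{lemma}\label{constants}
If $\bk$ has type $(n,d)$ and length $n+d$, then $(1,\bk+1)$ and $(\bk,n+1)$ have type $(n+1,d)$, and
\[
c(1,\bk+1)=c(\bk,n+1)=c(\bk).
\]
Moreover, $c(\bs_n)=c(\os_n)=c(\bs_n,\bs_n)=1$.
\end{lemma}

\begin{proof}
By \eqref{spec}, $R_{(1,\bk+1)}(0,\cdot)=R_\bk$, so $c(1,\bk+1)=c(\bk)$. Again by \eqref{spec}, the coefficient of $z^n$ in $R_{(\bk,n+1)}(z,\cdot)$ is $\mul XR_\bk$. Letting $t\to\infty$ in \eqref{Zrec} shows that the coefficient of $z^n$ in $Z_{n+1,d}(z,\cdot)$ is $\mul XZ_{n,d}$. Hence $c(\bk,n+1)=c(\bk)$.

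It follows that $c(\bs_n)=c(\bs_1)=1$, and $c(\os_n)=1$ holds by definition. For $(\bs_n,\bs_n)$ with $n\geq2$, the sum \eqref{der} has the single term $R_{(\bs_{n-1},\bs_{n-1})}$. So $c(\bs_n,\bs_n)=c(\bs_1,\bs_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1) we have $R_\bk=0$, and therefore $R_{(\bu,\bk,\bv)}=0$. In case (2), the second identity follows from \eqref{ck} and Lemma \ref{context}(1). For $\bk=\bs_n$ and empty $\bu,\bv$ it reads $A_n=\alpha(\os_n)$, and this gives the first identity for all $\bk$. The sequences \eqref{famA} and \eqref{famB} arise from $(\bs_d,\bs_d)$ and $\os_d$ by the two operations in Lemma \ref{constants}, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{refined}]
By Theorem \ref{main}(2), it suffices to show that $P(j)=\alpha(j,\os_n)$ equals $P_n(j)$. The polynomial $P$ has degree at most $2n$, and it vanishes for $1\le j\le n$ by Theorem \ref{main}(1). Fischer \cite[Lemma 5]{Fis07} proved that
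\begin{equation}\label{rot}
\alpha(k_1,\ldots,k_N)=(-1)^{N-1}\alpha(k_2,\ldots,k_N,k_1-N).
\end{equation}
Hence $P(j)=\alpha(\os_n,j-2n-1)$ also vanishes for $2n+2\le j\le3n+1$, and $P$ is a multiple of $P_n$. Finally,
\[
(-1)^nP(n+1)=(-\Delta)^nP(1)=\alpha(1,\bs_n)=A_n
\]
by Theorem \ref{main}(2) and (3).
\end{proof}

\section{\sts Two identities below the bound}\label{secBelow}

If two polynomials in $\V_{n,d}^{n+d-1}$ have the same image under $\partial$, then by Lemma \ref{unique} they differ by a multiple of $Z_{n,d-1}$. To prove Theorem \ref{below} we have to find this multiple in two cases, and for this we need some more values of $c$.

\begin{lemma}\label{pair}
For $\bl\in\{1,\ldots,n\}^n$ we have $c(\bs_n,\bl)=R_\bl(0^n)$. Moreover,
\[
c(\bs_{n+1},\bs_n,1)=1,\qquad c(\bs_{n+1},j,\bs_n)=(-1)^{j-1}\binom n{j-1}\quad(1\le j\le n+1).
\]
\end{lemma}

\begin{proof}
For indeterminates $t_1,\ldots,t_n$ put $f_j=\prod_{i<j}(X-t_i)\prod_{i>j}K(t_i,X)$. This has degree $n-1$ and reduces to $X^{j-1}$ at $t=0$. By \eqref{ck},
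\[
f_1*\cdots*f_n*R_\bl=c_t(\bl)Z_n,
\]
where $c_t(\bl)$ is a polynomial in $t$ and $c_0(\bl)=c(\bs_n,\bl)$. Evaluate at $(t_1,Mt_1,\ldots,t_n,Mt_n)$, where $Z_n\ne0$ by \eqref{Zrec}. In a non-zero term, $Mt_i$ precedes $t_i$. Since $f_j(t_i)=0$ for $j>i$ and $f_j(Mt_i)=0$ for $j<i$, no $t_i$ can occupy one of the first $n$ positions. So $c_t(\bl)$ equals $R_\bl(t)$ times a factor independent of $\bl$, and
\[
c_t(\bl)R_{\bs_n}(t)=c_t(\bs_n)R_\bl(t).
\]
At $t=0$ this is the first claim, by Lemma \ref{constants}.

Now take variables $X=(X_1,\ldots,X_{n+1})$ and put $\Psi(z)=(1-z)^nZ_{n+1}(M^2z,1^n,X)$. By \eqref{Zrec} with $t=M^2X_i$,
\[
\Psi(X_i)=R_{\bs_n}(X_1,\ldots,\widehat{X_i},\ldots,X_{n+1})\prod_{l\ne i}K(X_i,X_l).
\]
Thus $R_{(\bs_n,1)}$ and $R_{(j,\bs_n)}$ are the divided differences at $X_1,\ldots,X_{n+1}$ of
\[
\Psi(z)\prod_l\frac{K(X_l,z)}{K(z,X_l)}\qquad\text{and}\qquad(-1)^nz^{j-1}\Psi(z),
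\]
respectively. As $X\to0$, a divided difference becomes the coefficient of $z^n$. Since $Z_{n+1}(w,1^n,0^{n+1})=Z_1(w,0)=1$, the two functions become $(1-z)^{-1}$ and $(-1)^nz^{j-1}(1-z)^n$. The remaining claims now follow from the first one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Put $F_n=R_{(\bs_{n+1},\bs_n)}$ and $B_n=R_{(\os_n+1,\,1)}$. We show by induction that $F_n=B_n$, starting from $F_0=B_0=1$. Both sequences have type $(n+1,n+1)$. By \eqref{der} and \eqref{two}, $\partial F_n=F_{n-1}$ and $\partial B_n=B_{n-1}$. Hence $F_n-B_n\in\V^{2n+1}_{n+1,n}$, and so
\[
F_n-B_n=\gamma R_{(\bs_n,\bs_{n+1})}
\]
for some constant $\gamma$. Taking the shuffle product with $R_{(1)}$ on the right gives
\[
c(\bs_{n+1},\bs_n,1)-c(\os_{n+1})=\gamma\,c(\bs_n,\bs_{n+1},1).
\]
The left-hand side is $0$ by Lemma \ref{pair}. By \eqref{der}, $c(\bs_n,\bs_{n+1},1)=(-1)^nc(\bs_n,\bs_n)\ne0$. Thus $\gamma=0$. By translation invariance and \eqref{rot},
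\[
\alpha(\bs_{n+1},\bs_n)=\alpha(\os_n,0)=P_n(2n+1)=(-1)^nA_n.
\]

For the second identity, denote its left-hand side by $\beta_i$. Corollary \ref{refined} gives
\[
\beta_1=\alpha(2,\bs_n)=(-1)^n\big(P_n(n+2)-nP_n(n+1)\big)=\frac{1-n}2A_n.
\]
The sequences $(1,3,2,3)$ and $(2,1,2,3)$ have type $(3,2)$, and $\partial$ maps both of their polynomials to $-R_{(1,2)}$. So the difference of these polynomials is a multiple of $R_{(1,1,2,3)}$. The three values of $\alpha$ are $0$, $-7$ and $7$, whence
\[
R_{(1,3,2,3)}-R_{(2,1,2,3)}=R_{(1,1,2,3)}.
\]
Add $i-1$ to all entries and insert the result between $(1,\ldots,i-1)$ and $(i+3,\ldots,n)$. This gives $\beta_{i+1}-\beta_i=\alpha(1,\ldots,i,i,\ldots,n)=A_n$ for $1\le i\le n-2$.
\end{proof}

\section{\sts Doubled bottom rows}\label{secDouble}

We prove the sufficiency in Theorem \ref{double} with two operations only, namely local moves in the bottom row and deletion of the bottom row. This will allow us to make the proof bijective. Lemma \ref{moves} justifies the moves, Lemma \ref{three} treats three consecutive entries, and Lemma \ref{block} treats a whole doubled progression.

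Identify a sequence $\bk$ with the monomial $X_1^{k_1-1}\cdots X_N^{k_N-1}$, which we call a \emph{word}. Integer combinations of words are then Laurent polynomials, not necessarily symmetric. We denote concatenation by $\otimes$ and extend $\alpha$ linearly. Write $P\sim P'$ if $P-P'$ is a sum of terms $U\otimes Q\otimes V$ in which $Q$ has one of the forms
\begin{equation}\label{QC}
S(x,y)K(y,x)\qquad\text{or}\qquad S(x,y,z),
\end{equation}
with $S$ a symmetric Laurent polynomial over $\mathbb Z$. The first move is the antisymmetry property of $\alpha$ from \cite{Fis06}. The second shows in particular that a word with three equal consecutive entries is equivalent to $0$.

\begin{lemma}\label{moves}
If $P\sim0$, then $P\prod_{i<j}K(X_i,X_j)$ is a sum of Laurent polynomials, each invariant under a transposition of the variables. In particular, $\alpha(P)=0$.
\end{lemma}

\begin{proof}
The product of the factors $K$ that link the variables of $Q$ with the other variables is symmetric in the former. So it suffices to treat $P=Q$. In the first case, $S(x,y)K(y,x)K(x,y)$ is symmetric. In the second case we use
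\begin{multline*}
K(x,y)K(x,z)K(y,z)=(1+yz)K(x,y)K(x,z)-(x^2y+xy^2)\\
-y+2xy-xyz+x^2y^2+x^2yz-x^2y^2z.
\end{multline*}
The first term is symmetric in $y,z$, and the second is symmetric in $x,y$. Each remaining monomial has two equal exponents. The last claim follows from \eqref{op}.
\end{proof}

Let $T\bk$ be the signed sum of the rows that can stand directly above $\bk$ in a GMT, so that $\alpha(\bk)=\alpha(T\bk)$. In identities for $T$ we disregard words with three equal consecutive entries, as these are rows of no GMT. By \cite[Lemma 1]{Rie}, $T$ is the summation operator of \cite[Section 2]{FR13}. In the recursion defining that operator, $k_N$ occurs only as the upper limit for the last entry. Therefore $T(W\otimes(1-X^{-1})f)=TW\otimes f$ for $W$ of positive length and $f$ of length one. Iterating this identity and its mirror image gives
\begin{equation}\label{Tctx}
T\big(\mul{1-X}U\otimes W\otimes\mul{1-X^{-1}}V\big)=U\otimes TW\otimes V.
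\end{equation}

Fix $g\in\{1,2\}$, and put
\[
p(X)=X^g(1-X^{-1}),\qquad\sigma(X)=1+X+\cdots+X^g.
\]
For $g=2$, the polynomial $p$ and the shape of the words $W_s$ below are closely related to those used in \cite{FR15,FRe} for a different identity. Let $I_r$ be the set of Laurent polynomials in $x,y,z$ that are equivalent to a sum $\sum_{0\le a<r}x^gp(x)^aB_a(y,z)$.

\begin{lemma}\label{three}
We have $p(z)^r\in I_r$ for $r\ge0$, and $p(z)^r+x^gp(x)^{r-1}\sigma(y)\in I_{r-1}$ for $r\ge1$.
\end{lemma}

\begin{proof}
For $r=0$, note that $1\sim0$ by the second move. Next, we have
\[
p(x)p(y)+x^gy^{g-1}=(xy)^{g-1}K(y,x),\qquad
x^g\sigma(y)-p(x)-p(y)=\begin{cases}K(y,x)+1,&g=1,\\(x+y+xy)K(y,x),&g=2.\end{cases}
\]
Let $h_r=\sum_{a+b=r}p(x)^ap(y)^b$ and $h_{-1}=0$. These polynomials are symmetric in $x,y$. So for $r\ge1$ the first move gives
\[
h_r=(p(x)+p(y))h_{r-1}-p(x)p(y)h_{r-2}\sim x^g\sigma(y)h_{r-1}-(2-g)h_{r-1}+x^gy^{g-1}h_{r-2}.
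\]
Starting from $h_0\in I_0$, induction shows that $h_r-x^gp(x)^{r-1}\sigma(y)\in I_{r-1}$, and thus $h_r\in I_r$. By the second move and then the first,
\[
p(z)^r\sim-p(x)^r-p(y)^r=-h_r+p(x)p(y)h_{r-2}\sim-h_r-x^gy^{g-1}h_{r-2}.
\]
The last term lies in $I_{r-1}$, which completes the proof.
\end{proof}

Let $V_s$ be the word $\ob$ for $\bk=(1,1+g,\ldots,1+(s-1)g)$. Thus $V_0$ is empty and $V_s=\mul{X^g}V_{s-1}\otimes1\otimes1$. In a row above $V_{s+1}$, the entries over equal neighbours are forced. Each of the other $s$ entries may take any value weakly between its two lower neighbours, and contributes a factor $-1$. Hence $TV_1=1$ and
\begin{equation}\label{TV}
TV_{s+1}=-\mul{X^g}TV_s\otimes\sigma\otimes1\qquad(s\ge1).
\end{equation}

\begin{lemma}\label{block}
For $s\geq0$ we have $V_s\otimes p^r\sim0$ if $0\le r<s$, and $V_s\otimes p^s\sim TV_{s+1}$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. For $s\ge1$, apply Lemma \ref{three} to the last three positions of
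\[
V_s\otimes p^r=\mul{X^g}V_{s-1}\otimes1\otimes1\otimes p^r.
\]
By induction, $\mul{X^g}(V_{s-1}\otimes p^a)\sim0$ for $a<s-1$. Thus $\mul{X^g}V_{s-1}\otimes B\sim0$ for every $B\in I_{s-1}$. This proves the first claim. It also gives
\[
V_s\otimes p^s\sim-\mul{X^g}(V_{s-1}\otimes p^{s-1})\otimes\sigma\otimes1,
\]
and the second claim follows by induction and \eqref{TV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
By translation invariance we may assume that $k_1=1$.

\smallskip
\noindent\underline{Sufficiency}: Let $\bk$ have difference $g$. For $0\le s\le n$ put
\[
W_s=V_s\otimes\mul{(1-X^{-1})^s}\big(X^{gs}\otimes X^{g(s+1)}\otimes\cdots\otimes X^{g(n-1)}\big),
\]
so that $W_n=\ob$ and $W_0=\bk$. We have $p^{s-1}=X^{g(s-1)}(1-X^{-1})^{s-1}$. Hence \eqref{Tctx} and Lemma \ref{block} give
\begin{equation}\label{chain}
TW_s\sim W_{s-1}\qquad(1\le s\le n).
\end{equation}
By \eqref{Tctx}, the same relation holds for
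\[
W'_s=\mul{(1-X)^s}\bu\otimes W_s\otimes\mul{(1-X^{-1})^s}\bv.
\]
So $\alpha(W'_0)=\alpha(W'_n)$ by Lemma \ref{moves}, and this is \eqref{doubleEq}.

\smallskip
\noindent\underline{Necessity}: By Lemma \ref{context}, the validity of \eqref{doubleEq} for all $\bu,\bv$ is equivalent to
\begin{equation}\label{poly}
R_{\ob}(1^n,\cdot)=R_\bk.
\end{equation}
Assume this with $n\ge2$, and let $\bk'=(k_1,\ldots,k_{n-1})$. By \eqref{spec}, the coefficients of $z^{k_n-1}$ in $R_\bk(z,\cdot)$ and $R_{\ob}(z,\cdot)$ are
\[
\mul XR_{\bk'}\qquad\text{and}\qquad R_{(k_n)}*\mul{1-X}R_{\overline{\bk'}}.
\]
If one variable of the latter is set to $1$, it becomes $\mul XR_{\overline{\bk'}}$ by \eqref{ctx}. Hence \eqref{poly} holds for $\bk'$. The symmetry $\alpha(k_1,\ldots,k_N)=\alpha(-k_N,\ldots,-k_1)$ exchanges $-\Delta$ and $\delta$, so it preserves the validity of \eqref{doubleEq}. It follows that \eqref{poly} is inherited by all consecutive subsequences of $\bk$ and by their mirror images. It remains to exclude $\bk=(1,w)$ with $w\ge4$, and $\bk=(1,2,4)$.

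In these cases $k_n\geq n+1$. By Lemma \ref{wheel} with $d=0$, the value $R_\bk(t,Mt,Y)$ vanishes at $t=0$. On the other hand,
\[
R_{\ob}(t,Mt,1^n,Y)=t^{n+1-k_n}\Big(\partial R_{\ob}(1^n,Y)\prod_l(1-Y_l)+O(t)\Big).
\]
So \eqref{poly} forces $\partial R_{\ob}(1^n,\cdot)=0$. By \eqref{derbar}, this would give $\alpha(w-1,1)=0$ in the first case and $\alpha(3,2,1,1)=0$ in the second. But $\alpha(w-1,1)=3-w\neq0$, and there is exactly one DMT with bottom row $(3,2,1,1)$.
\end{proof}

The sequences $\bu,\bv$ cannot be omitted from Theorem \ref{double}, since there are accidental equalities such as $\alpha(7,7,1,1)=7=\alpha(1,7)$.

\section{\sts A bijective proof and further research}\label{secBij}

Sijections can be composed by applying the two involutions alternately, which is the involution principle of Garsia and Milne \cite{GM}; see \cite{FK}. Let $\G(\bk)$ be the signed set of GMTs with bottom row $\bk$. Let $\GT(\bmm)$ be the signed set of Gelfand-Tsetlin patterns with bottom row $(m_1,m_2-1,\ldots,m_N-N+1)$, as defined in \cite{FK}. We extend $\G$ and $\GT$ to integer combinations of words by taking disjoint unions with signs. Whenever an expansion produces the same word with opposite signs, the two copies are cancelled by the identity map.

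We use two constructions of Fischer and Konvalinka \cite{FK}, stated in our notation:
\begin{enumerate}
\item[(a)] If $\bmm'$ arises from $\bmm$ by exchanging two adjacent entries, then there is an explicit sijection between $\GT(\bmm)$ and $-\GT(\bmm')$. If these entries are equal, then $\GT(\bmm)$ is empty.
\item[(b)] For every $\bk\in\mathbb Z^N$ there is an explicit sijection between $\G(\bk)$ and $\GT\big(\bk\prod_{i<j}K(X_i,X_j)\big)$. This is their bijective form of the operator formula.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{bij}]
Suppose first that a Laurent polynomial $B$ is invariant under a transposition. Pair each word of $B$ that is not fixed with its image. An odd number of applications of (a) cancels the two corresponding sets of patterns. A fixed word has two equal entries, and (a) moves them next to each other, which leads to the empty set. So we have a sijection between $\GT(B)$ and $\emptyset$.

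The decompositions in the proof of Lemma \ref{moves} are explicit. Together with (b), they turn each move \eqref{QC} into a sijection. Every equivalence $P\sim P'$ of Section \ref{secDouble} was derived by an explicit finite sequence of moves, and so it gives a sijection between $\G(P)$ and $\G(P')$. Deleting the bottom row is a sign-preserving bijection from $\G(P)$ to $\G(TP)$. Hence \eqref{chain} gives a chain of sijections
\begin{equation}\label{sij}
\G(\ob)=\G(W_n)\longrightarrow\G(W_{n-1})\longrightarrow\cdots\longrightarrow\G(W_0)=\G(\bk)
\end{equation}
for every arithmetic progression $\bk$ with difference $1$ or $2$.

For $g=2$ this proves \eqref{vs}. Indeed, the only row that can stand above $(2m+1,2m,\ldots,1)$ is $(2m,2m,\ldots,2,2)$, and it has the sign $(-1)^m$.

For $g=1$ it remains to connect $W_s$ with the words \eqref{famB} for $d=s$. We have
\[
W_s=V_s\otimes p^s\otimes Xp^s\otimes\cdots\otimes X^{n-s-1}p^s,\qquad p=X-1.
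\]
By Lemma \ref{block}, $V_s\otimes p^s\sim V_s\otimes X^s\sim TV_{s+1}$. Now reverse each word and replace each entry $k$ by $s+2-k$. This reflection preserves the moves and fixes $TV_{s+1}$, and it sends $V_s\otimes X^s$ to $1\otimes\mul XV_s$. Therefore
\[
V_s\otimes p^s\sim V_s\otimes X^s\sim1\otimes\mul XV_s.
\]
Using this repeatedly, we move the doubled block to the right end, both in $W_s$ and in \eqref{famB}. The result is $(1,\ldots,n-s,\,\os_s+n-s)$ in both cases. Composing with the part of \eqref{sij} from $W_s$ to $W_0$ finishes the proof.
\end{proof}

Let $S_1\subseteq\G(\os_n)$ be the set of DMTs in which every row of even length consists of pairs of equal entries. It is shown in \cite[Section 5]{FR13} that these have positive sign and are in bijection with $\G(\bs_n)$. The problem posed there is to find a sign-reversing involution on the complement of $S_1$. We obtain one as the composition
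\[
\G(\os_n)\setminus S_1\longrightarrow\G(\os_n)\sqcup-S_1\longrightarrow\G(\bs_n)\sqcup-\G(\bs_n)\longrightarrow\emptyset .
\]

Three questions remain open. First, our involution is recursive and depends on the involution principle, and we do not know a direct description of it. Second, \eqref{ck} determines $c(\bk)$, but we have no combinatorial interpretation of this integer; Lemma \ref{pair} shows that it is unbounded. Third, for $N<n+d$ the value $\alpha(\bk)$ is in general not a multiple of $A_n$, as $\alpha(1,\ldots,\widehat{i},\ldots,n)=A_{n,i}$ shows. In this range we have evaluated only special families.

\begin{thebibliography}{FJMM03}

\bibitem[AF21]{AF}
F.~Aigner and I.~Fischer, \emph{The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics}, arXiv:2106.11568.

\bibitem[FJMM03]{FJMM}
B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003), no.~18, 1015--1034.

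\bibitem[Fis06]{Fis06}
I.~Fischer, \emph{The number of monotone triangles with prescribed bottom row}, Adv. in Appl. Math. \textbf{37} (2006), 249--267.

\bibitem[Fis07]{Fis07}
I.~Fischer, \emph{A new proof of the refined alternating sign matrix theorem}, J. Combin. Theory Ser. A \textbf{114} (2007), 253--264.

\bibitem[FK20]{FK}
I.~Fischer and M.~Konvalinka, \emph{A bijective proof of the ASM theorem, Part I: the operator formula}, Electron. J. Combin. \textbf{27} (2020); arXiv:1910.04198.

\bibitem[FRe26]{FRe}
I.~Fischer and M.~Reibnegger, \emph{A new antisymmetrizer-to-determinant formula and a conjecture of Colomo and Pronko}, arXiv:2608.24548.

\bibitem[FR13]{FR13}
I.~Fischer and L.~Riegler, \emph{Combinatorial reciprocity for Monotone Triangles}, J. Combin. Theory Ser. A \textbf{120} (2013); arXiv:1111.2695.

\bibitem[FR15]{FR15}
I.~Fischer and L.~Riegler, \emph{Vertically symmetric alternating sign matrices and a multivariate Laurent polynomial identity}, Electron. J. Combin. \textbf{22} (2015), P1.5.

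\bibitem[GM81]{GM}
A.~M.~Garsia and S.~C.~Milne, \emph{Method for constructing bijections for classical partition identities}, Proc. Nat. Acad. Sci. U.S.A. \textbf{78} (1981), 2026--2028.

\bibitem[Hag15]{Hag}
C.~Hagendorf, \emph{The nineteen-vertex model and alternating sign matrices}, J. Stat. Mech. (2015), P01017.

\bibitem[HM16]{HM}
C.~Hagendorf and A.~Morin-Duchesne, \emph{Symmetry classes of alternating sign matrices in the nineteen-vertex model}, J. Stat. Mech. (2016); arXiv:1601.01859.

\bibitem[JS14]{JS}
K.~Jochemko and R.~Sanyal, \emph{Arithmetic of marked order polytopes, monotone triangle reciprocity, and partial colorings}, SIAM J. Discrete Math. \textbf{28} (2014), 1540--1558.

\bibitem[Oka06]{Oka}
S.~Okada, \emph{Enumeration of symmetry classes of alternating sign matrices and characters of classical groups}, J. Algebraic Combin. \textbf{23} (2006), 43--69.

\bibitem[Rie13]{Rie}
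L.~Riegler, \emph{Generalized Monotone Triangles: an extended Combinatorial Reciprocity Theorem}, DMTCS Proc. AS (2013), 647--658; arXiv:1207.4437.

\bibitem[Str06]{Str}
Yu.~G.~Stroganov, \emph{Izergin-Korepin determinant at a third root of unity}, Theoret. and Math. Phys. \textbf{146} (2006), 53--62.

\bibitem[Zei96]{Zei}
D.~Zeilberger, \emph{Proof of the refined alternating sign matrix conjecture}, New York J. Math. \textbf{2} (1996), 59--68.

\end{thebibliography}

\end{document}
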